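\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Td}{\bm{T}}
\newcommand{\SL}{\mathrm{SL}(3)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\term}[1]{\textbf{#1}}
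\newcommand{\step}[1]{\medskip\textit{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global dislocation-driven evolutions without hardening]{Global energetic solutions to dislocation-driven large-strain elasto-plasticity without hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global-in-time existence for the rate-independent Hudson--Rindler model of large-strain elasto-plasticity driven by discrete dislocations, with Dirichlet boundary data and body forces of arbitrary size. No hardening is required, and polyconvex energies of quadratic growth are allowed. The existing theory needs a hardening factor in the dissipation and leaves open the possibility of finite-time blow-up. Our proof combines a maximum principle for orientation-preserving deformations with a logarithmic lower bound on the unhardened dissipation. Two counterexamples mark the limits of the result. The first identifies the critical regularity of the loading. The second shows that, even for smooth data, a jump may have no optimal path among slip trajectories of bounded dislocation length. Both also show that the earlier local existence theorem needs to be modified.
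\end{abstract}

\maketitle

\section{Introduction}

Metals deform plastically because dislocation lines move through their crystal lattice. Most of the existence theory for large-strain plasticity does not follow these lines. It uses phenomenological internal variables and obtains compactness from hardening and gradient terms; see~\cite{Mielke03,MainikMielke09,MR15}. Hudson and Rindler~\cite{HR22} proposed a model in which the plastic distortion changes only through dislocation motion, and Rindler~\cite{R25} gave its rate-independent version a rigorous formulation. His main result, \cite[Theorem~4.11]{R25}, asserts that energetic solutions exist up to a time $T_*>0$ at which they may blow up, provided that the dissipation contains a hardening factor. (We use the numbering of the arXiv version.) We know of no other existence result for this model.

Here we remove both the blow-up time and the hardening. We first describe the model and the results.

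\subsection*{Kinematics and slips}

The deformation $y$ of a body $\Omega\subset\R^3$ is prescribed on $\partial\Omega$, and $\nabla y=EP$ with an elastic distortion $E$ and a plastic distortion $P$ of determinant one. The dislocations with Burgers vector $b_i$ form a closed integral $1$-current $T^i$. We record their motion through the surface $\Sigma^i(s)$ swept up to the parameter $s$, so that $T^i(s)=T^i_0+\partial\Sigma^i(s)$. For lines of bounded length this is equivalent to the space-time slip trajectories of~\cite{R25}. The slip rate, thickened by a smooth line profile $\eta$, drives an ordinary differential equation for $P$.

\subsection*{Energy and dissipation}

The energy consists of a polyconvex elastic part, the potential of a load $f$, and a multiple of the total dislocation length. In the model of~\cite{HR22}, sweeping a unit area with normal $n$ dissipates
\begin{equation}\label{eq:phys}
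 R(P,n)=\widetilde R(P^{-T}n),
\end{equation}
where $\widetilde R$ is comparable to the Euclidean norm. This degenerates as $P$ grows. It is therefore excluded in~\cite{R25}, where $R(P,n)\ge c|n|$ is required, and where it is suggested that without such hardening there may be no solution for any positive time.

\subsection*{Energetic solutions}

We use the energetic formulation of Mielke and Theil~\cite{MT04}, with a rescaled time that resolves jumps. Our main result, Theorem~\ref{thm:main}, gives a solution on \emph{every} time interval $[0,T]$ when
\[
 R(P,n)\ge\kappa(|P|)\,|n|,\qquad \int_1^\infty\kappa(\tau)\dd\tau=\infty .
\]
The potential~\eqref{eq:phys} satisfies this with $\kappa(\tau)=c/\tau$. The load may be any integrable body force. The growth exponent $r$ of the elastic energy, which exceeds $3$ in~\cite{R25}, may be any $r\ge2$ under Ball's usual conditions on the minors.

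\subsection*{Coercivity}

The energy loses coercivity in $\nabla y$ as $P$ grows, and this is the source of the blow-up time in~\cite{R25}. Two observations avoid the problem. First, an orientation-preserving deformation is bounded by its boundary values, whatever $P$ is. This maximum principle is classical in other contexts~\cite{VG76,Ball81}, and it bounds the work of the load. Second, $|P|$ grows at most linearly in the swept area $V$, so the dissipation from~\eqref{eq:phys} is at least $c\log(1+V)$. Logarithmic growth of the dissipation is a familiar obstacle in finite plasticity~\cite{Mielke03}. Here it is enough, because the work of the load is bounded.

\subsection*{Rough loads and jumps}

Our statement departs from that of~\cite{R25} in two further ways. Theorem~\ref{thm:sharp} shows that both changes are forced.

The first concerns the load, which in~\cite{R25} is an arbitrary element of $(\mathrm W^{1,p})^*$. If $R(P,n)\ge c|n|$, we can treat loads of differentiability order $-r/(r+1)$. Below that order there may be no stable state at any positive time, however strong the hardening factor.

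The second concerns jumps. In~\cite{R25} a jump is traversed by dislocations of bounded length, the energy balance holds all along it, and stability is tested against all slip trajectories. We give smooth data for which no such evolution exists, even if the balance is dropped inside jumps. We therefore impose the balance at all parameters outside the interior of jumps, which covers every physical time, and we construct two kinds of solutions. In the first, stability is unrestricted, and slip may be diffuse inside jumps. In the second, the dislocations are discrete throughout, and both they and their competitors obey an arbitrarily large bound on their length.

Either counterexample shows that \cite[Theorem~4.11]{R25} cannot hold as stated. We do not know whether the divergence condition on $\kappa$ is necessary, and we do not treat mixed boundary conditions.

\subsection*{Related work}

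The plastic flow, the incremental scheme, the rescaling of time and the recovery construction for stability are those of~\cite{R25}, and we rely on a connectivity theorem from~\cite{R23}. The treatment of the external power goes back to~\cite{DFT05,FM06}. Bonicatto, Rindler and Turnbull~\cite{BRT24} prove existence and homogenization for a small-strain model with superlinear hardening, allowing an exceptional set of jump times. Their paper~\cite{BRT26} contains strict approximation results for space-time currents that are related to our Proposition~\ref{prop:dense}. A different relaxation phenomenon, for rate-dependent dissipation, is studied in~\cite{CKR26}.

\subsection*{Outline of the paper}

Section~\ref{sc:prelim} collects known results and Section~\ref{sc:slips} treats slip paths. The assumptions and both theorems are stated in Section~\ref{sc:evol}, which also contains the coercivity estimates. Existence is proved in Sections~\ref{sc:scheme} and~\ref{sc:proof}. The counterexamples occupy Section~\ref{sc:counter}.

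\section{Notation and preliminaries}\label{sc:prelim}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain. Matrices carry the Frobenius norm, and $\SL$ is the set of $3\times3$ matrices of determinant one.

\subsection{Currents}

We write $\mathrm I_k(\Ob)$ for the integral $k$-currents supported in $\Ob$, $\M$ for the mass, and $\wsto$ for weak* convergence. The mass of a tuple is the sum of the masses of its entries. We identify $2$-vectors in $\R^3$ with normal vectors by the Hodge star. A $2$-current $A$ of finite mass in $\Ob$ is then a measure in $\mathcal M(\Ob;\R^3)$, and $A(\Ob)$ is its \term{vector area}. We use the following facts from~\cite[4.2.16, 4.2.21, 4.2.25]{Federer}.
\begin{enumerate}
\item[(F1)] A weak* limit of integral currents with bounded masses and boundary masses is integral. An integer-multiplicity rectifiable current whose boundary has finite mass has integral boundary.
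\item[(F2)] Each $A\in\mathrm I_2(\Ob)$ is a weak* limit of integral polyhedral chains $\Pi_j$, supported in any given neighborhood of $\supp A$, with $\M(\Pi_j)\to\M(A)$ and $\M(\partial\Pi_j)\to\M(\partial A)$.
\item[(F3)] A closed integral $1$-current is a countable sum of closed Lipschitz curves whose lengths add up to its mass.
\end{enumerate}
A closed curve of length $\ell$ spans a vector area of size at most $\ell^2/(4\pi)$, with equality only for a circle. This follows by projecting onto the plane normal to the vector area. Hence (F3) gives
\begin{equation}\label{eq:iso}
 \M(\partial A)\ge2\sqrt{\pi|A(\Ob)|},\qquad A\in\mathrm I_2(\Ob).
\end{equation}
If equality holds and $A(\Ob)\ne0$, then $\partial A$ is a circle of multiplicity one.

\subsection{Convexity}

We also need three classical theorems.
\begin{enumerate}
\item[(F4)] (Reshetnyak, \cite[Theorems~2.38, 2.39]{AFP}.) Let $G(\xi,n)\ge0$ be continuous, and convex and positively $1$-homogeneous in $n$. On vector measures on a compact set, $\mu\mapsto\int G(\xi,\mathrm d\mu/\mathrm d|\mu|)\dd|\mu|$ is weakly* lower semicontinuous. It is continuous along weakly* convergent sequences whose total variations converge to that of the limit.
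\item[(F5)] (Minkowski, \cite[Theorem~8.2.1]{Schneider}.) Finitely many nonzero, pairwise non-parallel vectors that span $\R^3$ and sum to zero are the outer vector areas of the facets of a convex polytope.
\item[(F6)] (Ball~\cite{Ball77}; see \cite[Theorem~7.6-1]{Ciarlet}.) Let $r\ge2$, $r'=r/(r-1)$ and $\beta>1$. If $y_j\rightharpoonup y$ in $\mathrm W^{1,r}$, and $\cof\nabla y_j$ and $\det\nabla y_j$ are bounded in $\mathrm L^{r'}$ and $\mathrm L^\beta$, then they converge weakly in these spaces to $\cof\nabla y$ and $\det\nabla y$.
\end{enumerate}

\section{Dislocations and slips}\label{sc:slips}

Fix Burgers vectors $b_1,\dots,b_m\in\R^3\setminus\{0\}$ and a line profile $\eta\in\mathrm C^\infty_c(\R^3;[0,\infty))$. We omit the vectors $-b_i$, whose currents are the negatives of those for $b_i$. A \term{dislocation system} is an $m$-tuple $\Td$ of closed currents in $\mathrm I_1(\Ob)$. A \term{state} is a pair $z=(P,\Td)$ with $P\in\mathrm C(\Ob;\SL)$.

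\subsection{Slip paths}

\begin{definition}
A \term{slip path} is a map $\Sigma\colon[0,L]\to\mathcal M(\Ob;\R^3)^m$, Lipschitz with respect to $\M$, such that $\Sigma(0)=0$ and $\Sigma(L)\in\mathrm I_2(\Ob)^m$. It is \term{integral} if $\Sigma(s)\in\mathrm I_2(\Ob)^m$ for all $s$ and $\sup_s\M(\partial\Sigma(s))<\infty$.
\end{definition}

For $\gamma<\infty$, let $\Slip_\gamma(\Td)$ be the set of integral slip paths with $\M(\Td+\partial\Sigma(s))\le\gamma$ for all $s$. Let $\Slip_\infty(\Td)$ be the set of \emph{all} slip paths. The derivative $\dot\Sigma^i$ is a vector measure on $[0,L]\times\Ob$. The \term{variation} on an interval $I$ is
\[
 \Var(\Sigma;I):=\sum_i|\dot\Sigma^i|(I\times\Ob),
\]
which is the length of the curve $\Sigma|_I$. We omit $I$ when $I=[0,L]$.

Slip paths can be concatenated, reversed, and restricted between two parameters at which they take integral values. For $\tau>0$, the bi-Lipschitz change of variable
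\begin{equation}\label{eq:arc}
 s\mapsto \tau s/L+\Var(\Sigma;[0,s])
\end{equation}
makes $\Sigma$ a $1$-Lipschitz path on $[0,\tau+\Var(\Sigma)]$.

We write $\Sigma_j\to\Sigma$ if the paths are uniformly Lipschitz on a common interval and $\Sigma_j(s)\wsto\Sigma(s)$ for every $s$. Then $\dot\Sigma_j\wsto\dot\Sigma$ on every set $[0,s]\times\Ob$. By the Arzel\`a--Ascoli theorem and (F1), a uniformly Lipschitz sequence with $\sup_j\M(\partial\Sigma_j(L))<\infty$ has a subsequence converging to a slip path. If the sequence lies in $\Slip_\gamma(\Td)$, so does the limit.

A \term{slip trajectory} in the sense of~\cite{R25} is an $m$-tuple of currents $S^i\in\mathrm I_2([0,L]\times\Ob)$ with boundaries $\delta_L\times T^i_L-\delta_0\times T^i$. Their time slices must have essentially bounded mass, and they must have no mass at the times $0,L$. Finally, $s\mapsto\int_{[0,s]\times\Ob}|\mathbf p\vec S^i|\dd\|S^i\|$ must be Lipschitz, where $\mathbf p(s,x):=x$.

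\begin{lemma}\label{lem:equiv}
Every slip trajectory starting from $\Td$ defines an integral slip path through $\dot\Sigma^i=\mathbf p\vec S^i\,\|S^i\|$, and its slices are $\Td+\partial\Sigma(s)$. Every integral slip path arises in this way.
\end{lemma}

\begin{proof}
We drop the index $i$. Given $S$, let $\Sigma(s)$ be the pushforward under $\mathbf p$ of the restriction of $S$ to $[0,s]\times\Ob$. This current is integer-multiplicity rectifiable, it is Lipschitz in $s$, and $\dot\Sigma=\mathbf p\vec S\|S\|$. The cylinder formula identifies $T+\partial\Sigma(s)$ with the slice for almost every $s$. Lower semicontinuity extends the mass bound to all $s$.

Conversely, let $\Sigma$ be integral. By continuity in mass, all $\Sigma(s)$ are carried by one countably $2$-rectifiable set $K$. So $U:=\mathrm e_0\wedge\Sigma(s)\dd s$, with $\mathrm e_0$ the time direction, is an integer-multiplicity rectifiable $3$-current carried by $[0,L]\times K$. Integration by parts gives
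\[
 \partial U=\delta_L\times\Sigma(L)-\dot\Sigma-\mathrm e_0\wedge\partial\Sigma(s)\dd s .
\]
This has finite mass, so it is integral by (F1). Hence $S:=\dot\Sigma+\mathrm e_0\wedge(T+\partial\Sigma(s))\dd s$ is integral. It has boundary $\delta_L\times(T+\partial\Sigma(L))-\delta_0\times T$ and spatial part $\dot\Sigma$, so it is the required trajectory.
\end{proof}

In this language, \cite[Theorem~5.1]{R23}, applied to each component, gives the following.

\begin{proposition}\label{prop:connect}
There is $C_\Omega\ge1$, depending only on $\Omega$ and $m$, with the following property. Let $\Td_j\wsto\Td$ be dislocation systems with $\M(\Td_j)\le M$, where $M>0$. Then, along a subsequence, there are $\Sigma_j\in\Slip_{C_\Omega M}(\Td_j)$ with $\Td_j+\partial\Sigma_j(1)=\Td$ and $\Var(\Sigma_j)\to0$.
\end{proposition}

\subsection{Plastic evolution}

The plastic distortion $P_\Sigma$ generated by $\Sigma$ from $P$ solves, for each $x\in\Ob$,
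\begin{equation}\label{eq:flow}
 \frac{\mathrm d}{\mathrm ds}P_\Sigma=\sum_i b_i\otimes\proj_{\langle P_\Sigma^{-1}b_i\rangle^\perp}[g^i],\qquad g^i(s,\cdot):=\partial_s\bigl(\eta*\Sigma^i(s)\bigr),\qquad P_\Sigma(0)=P.
\end{equation}
For integral paths this is the flow of~\cite{R25}. The \term{forward operator} is
\[
 \Sigma_\gg(P,\Td):=\bigl(P_\Sigma(L),\Td+\partial\Sigma(L)\bigr).
\]
It is invariant under reparametrization and compatible with concatenation. Reversing the path inverts it.

\begin{lemma}\label{lem:flow}
Equation~\eqref{eq:flow} has a unique solution $P_\Sigma\in\mathrm C([0,L]\times\Ob;\SL)$, and:
\begin{enumerate}
\item[(i)] $\|P_\Sigma(s')-P_\Sigma(s)\|_\infty\le C_\eta\Var(\Sigma;[s,s'])$, where $C_\eta:=\|\eta\|_\infty\max_i|b_i|$.
\item[(ii)] If $\Sigma_j\to\Sigma$ and $P_j\to P$ uniformly, then $(P_j)_{\Sigma_j}\to P_\Sigma$ uniformly.
\item[(iii)] If $P\in\mathrm W^{1,q}$, $1<q<\infty$, then (i) also holds in the $\mathrm W^{1,q}$-norm, with a constant depending on $\|P\|_\infty$, $\|P\|_{\mathrm W^{1,q}}$ and $\Var(\Sigma)$.
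\end{enumerate}
\end{lemma}

\begin{proof}
With $V(s):=\Var(\Sigma;[0,s])$ we have $\sum_i|g^i|\le\|\eta\|_\infty\dot V$ and $|\nabla g^i|\le C\dot V$. The right-hand side of~\eqref{eq:flow} is smooth in $P_\Sigma$ and bounded by $C_\eta\dot V$. The projection makes $\operatorname{tr}(P_\Sigma^{-1}\dot P_\Sigma)=0$. This gives existence, uniqueness, $\det P_\Sigma=1$ and (i). Gronwall's lemma yields
\[
 |P_\Sigma(s,x)-P_\Sigma(s,x')|\le C\bigl(|P(x)-P(x')|+|x-x'|\bigr),
\]
with $C$ depending on $\|P\|_\infty$ and $V(L)$. Taking difference quotients, we bound $P_\Sigma(s)$ in $\mathrm W^{1,q}$, and (iii) then follows from~\eqref{eq:flow}. In (ii) the solutions are equicontinuous, and $g^i_j(\cdot,x)\wsto g^i(\cdot,x)$ in $\mathrm L^\infty(0,L)$. So every uniform limit solves the integrated form of~\eqref{eq:flow} and equals $P_\Sigma$.
\end{proof}

\subsection{Approximation by integral paths}

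Diffuse slip is a limit of discrete slip, without any gain in variation.

\begin{proposition}\label{prop:dense}
For every slip path $\Sigma$ there are integral slip paths $\Sigma_j\to\Sigma$ with $\Var(\Sigma_j)\to\Var(\Sigma)$ and $\sup_j\M(\partial\Sigma_j(L))<\infty$.
\end{proposition}

\begin{proof}
The components can be treated separately, so let $m=1$. Let $K\ge3$.

\step{Step 1: Splitting a triangle.}
Let $F$ be an oriented triangle with vector area $a=a_1+\dots+a_K\ne0$, and let $\delta>0$. We claim that there are integral polyhedral chains $F_k$, supported within distance $\delta$ of $F$, with
\[
 \sum_k\partial F_k=\partial F,\qquad\M(F_k)\le|a_k|+\delta,\qquad|F_k(\R^3)-a_k|\le\delta.
\]
After an arbitrarily small perturbation of the $a_k$ that preserves their sum, (F5) provides a polytope with oriented facets $C_0,\dots,C_K$ of vector areas $-a,a_1,\dots,a_K$. The facet $C_0$ is parallel to $F$, with the same area and the opposite orientation. By Vitali's theorem there are finitely many maps $h_l(x)=x_l+\lambda_lx$, with $\lambda_l>0$ as small as we like, such that the sets $h_l(C_0)$ are disjoint and lie in $F$, and $\sum_l\lambda_l^2$ is as close to $1$ as we like. Put $F_k:=\sum_l(h_l)_*C_k$, and add to $F_K$ the remainder $F+\sum_l(h_l)_*C_0$, whose mass is $(1-\sum_l\lambda_l^2)|a|$. Then $\sum_kF_k-F$ is a sum of boundaries of polytopes, and the claim follows.

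\step{Step 2: Splitting a surface.}
Let $\nu_1,\dots,\nu_K$ be vector measures with compact support in $\Omega$ whose sum $A$ is integral. We claim that there are integral polyhedral chains $F^j_k$ in $\Omega$ with
\[
 F^j_k\wsto\nu_k,\qquad\limsup_j\M(F^j_k)\le\M(\nu_k),\qquad\limsup_j\M\Bigl(\sum_k\partial F^j_k\Bigr)\le\M(\partial A).
\]
Cover a neighborhood of the supports by finitely many half-open cubes $Q\Subset\Omega$ from a fine grid whose faces are $|A|$-null. The chains $\Pi_j$ from (F2) satisfy $\Pi_j(Q)\to A(Q)$. Write $\Pi_j$ as a sum of oriented triangles $F$, each lying in one cube, with vector areas $a_F$. Adding tiny cancelling pairs, we may assume that each cube contains a triangle and that the total area $\mu_j$ tends to $\M(A)$. For $F\subset Q$ set
\[
 w_F:=\frac{|a_F|}{\sum_{F'\subset Q}|a_{F'}|},\qquad e_F:=a_F-w_FA(Q).
\]
Expanding the square gives
\[
 \sum_{F\subset Q}\frac{|a_F-w_F\Pi_j(Q)|^2}{|a_F|}\le2\Bigl(\sum_{F\subset Q}|a_F|-|\Pi_j(Q)|\Bigr).
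\]
Hence, by the Cauchy--Schwarz inequality,
\[
 \sum_F|e_F|\le\sum_Q|\Pi_j(Q)-A(Q)|+(2\mu_j)^{1/2}\Bigl(\mu_j-\sum_Q|\Pi_j(Q)|\Bigr)^{1/2}.
\]
This tends to zero if first $j\to\infty$ and then the mesh size tends to zero, since $\sum_Q|A(Q)|\to\M(A)$.

Apply Step~1 to each $F\subset Q$, with $a_k=w_F\nu_k(Q)$ for $k<K$ and $a_K=w_F\nu_K(Q)+e_F$, and sum over $F$. The part of the $k$-th chain coming from $Q$ lies near $Q$. Its vector area is $\nu_k(Q)$ and its mass is at most $|\nu_k(Q)|$, up to errors whose sum over $Q$ is arbitrarily small. The boundaries of the $K$ chains add up to $\partial\Pi_j$. A diagonal sequence proves the claim.

\step{Step 3: The path.}
Gluing the graph directions of $\partial\Omega$ by a partition of unity gives a smooth, uniformly inward-pointing vector field. Its flow $\phi_\eps$ maps $\Ob$ into $\Omega$ and tends to the identity in $\mathrm C^1$ as $\eps\downarrow0$. Let $s_k:=kL/K$, and apply Step~2 to $\nu_k:=(\phi_\eps)_*(\Sigma(s_k)-\Sigma(s_{k-1}))$. During $[s_{k-1},s_k]$, sweep the triangles of $F^j_k$ one after another at a constant area rate, dilating each from a vertex. This is an integral slip path.

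Let $K\to\infty$, with $\eps$ small and $j$ large depending on $K$. The paths are then uniformly Lipschitz and converge to $\Sigma$, and their final boundaries have bounded mass. The upper limit of their variations is at most $\Var(\Sigma)$, and lower semicontinuity gives the opposite bound.
\end{proof}

\section{Energetic evolutions}\label{sc:evol}

\subsection{Assumptions and setup}

Let $T>0$ be arbitrary. We assume the following.
\begin{enumerate}
\item[(A1)] \term{Basic assumptions:} $\Omega$, $b_i$, $\eta$ are as above, $\zeta>0$, $r\ge2$, and the boundary datum is $g\in\mathrm W^{1-1/r,r}\cap\mathrm L^\infty(\partial\Omega;\R^3)$.
\item[(A2)] \term{Elastic energy density:} $W_e\colon\R^{3\times3}\to[0,\infty]$ is continuous and polyconvex, and $W_e(E)=\infty$ if $\det E\le0$. For some $\beta>1$ and every $M$,
\begin{align*}
 W_e(E)&\ge C^{-1}\bigl(|E|^r+|\cof E|^{r'}+|\det E|^\beta\bigr)-C,\\
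 W_e(EA)&\le C_M(1+W_e(E))\qquad\text{if $A\in\SL$, $|A|\le M$}.
\end{align*}
\item[(A3)] \term{Dissipation potentials:} Each $R_i\colon\SL\times\R^3\to[0,\infty)$ is continuous, and convex and positively $1$-homogeneous in its second argument. Moreover $R_i(P,n)\ge\kappa(|P|)|n|$, where $\kappa>0$ is nonincreasing and $\int_1^\infty\kappa=\infty$.
\item[(A4)] \term{External loading:} $f\in\mathrm C^1([0,T];\F)$, where one of the following holds:
\begin{enumerate}
\item[(a)] $\F=\mathrm L^1(\Omega;\R^3)$, or $r>3$ and $\F=\mathcal M(\Ob;\R^3)$;
\item[(b)] $\inf\kappa>0$ and $\F=\mathrm W^{\theta_r,r+1}(\Omega;\R^3)^*$, with $\theta_r:=r/(r+1)$.
\end{enumerate}
\end{enumerate}

Put $\W_e(y,P):=\int_\Omega W_e(\nabla yP^{-1})\dd x$, and let $\Y$ be the set of $y\in\mathrm W^{1,r}(\Omega;\R^3)$ with trace $g$ and $\W_e(y,\Id)<\infty$. By (A2), we obtain the same set if $\Id$ is replaced by any $P\in\mathrm C(\Ob;\SL)$. For $z=(P,\Td)$, the \term{total energy} and the \term{dissipation} are
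\begin{align*}
 \E(t,y,z)&:=\W_e(y,P)-\dpr{f(t),y}+\zeta\M(\Td),\\
 \Diss(\Sigma;I)&:=\sum_i\int_{I\times\Ob}R_i\Bigl(P_\Sigma,\frac{\mathrm d\dot\Sigma^i}{\mathrm d|\dot\Sigma^i|}\Bigr)\dd|\dot\Sigma^i|.
\end{align*}
The starting state of $\Sigma$ will be clear from the context. The dissipation is additive under concatenation and invariant under reparametrization.

\begin{example}
The potential~\eqref{eq:phys} satisfies (A3) with $\kappa(\tau)=c/\tau$, because $|n|\le|P|\,|P^{-T}n|$. The Mooney--Rivlin density $|E|^2+|\cof E|^2+(\det E)^2+1/\det E$ satisfies (A2) with $r=2$. Neither is covered by~\cite{R25}.

All densities and potentials of~\cite{R25} are covered here. For $r>3$ the bounds on the minors follow from that on $|E|^r$, with $\beta=r/3$. The potentials $R^b(P,\xi)$ of~\cite{R25} are sublinear in the space-time $2$-vector $\xi$ and vanish when $\mathbf p\xi=0$. So they depend only on $n=\mathbf p\xi$, and we take $R_i(P,n)=\frac12(R^{b_i}(P,n)+R^{-b_i}(P,-n))$.
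\end{example}

\subsection{Energetic formulation}

A pair $(y,z)$ with $y\in\Y$ is \term{stable} at time $t$ against a class of slip paths if
\begin{equation}\label{eq:stab}
 \E(t,y,z)\le\E(t,\hat y,\hat\Sigma_\gg z)+\Diss(\hat\Sigma)
\end{equation}
for all $\hat y\in\Y$ and all $\hat\Sigma$ in that class. Our last assumption is the one made on the initial state in~\cite{R25}, except that $P_0$ need only be continuous.
\begin{enumerate}
\item[(A5)] \term{Initial data:} $(y_0,z_0)=(y_0,P_0,\Td_0)$ is stable at time $0$ against integral slip paths.
\end{enumerate}

A \term{rescaling function} is a nondecreasing Lipschitz map $\psi$ from $[0,L]$ onto $[0,T]$. A \term{jump point} is a parameter $s\in(0,L)$ in a neighborhood of which $\psi$ is constant. The other parameters include $0$, $L$, the endpoints of all jumps, and all points with $\dot\psi(s)>0$. Their image under $\psi$ is all of $[0,T]$.

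\begin{definition}\label{def:sol}
Let $\gamma\in(0,\infty]$. An \term{energetic solution with length bound $\gamma$} consists of a rescaling function $\psi$, a path $\Sigma\in\Slip_\gamma(\Td_0)$ on $[0,L]$, and a measurable, $\mathrm W^{1,r}$-bounded map $y\colon[0,L]\to\Y$ with $y(0)=y_0$, such that the following hold.
\begin{enumerate}
\item[(P)] \term{Plastic flow:} $z(s)=(P(s),\Td(s))$ is given by $P=(P_0)_\Sigma$ and $\Td(s)=\Td_0+\partial\Sigma(s)$.
\item[(S)] \term{Stability:} If $s$ is not a jump point, then $\Sigma(s)\in\mathrm I_2(\Ob)^m$, and $(y(s),z(s))$ is stable at time $\psi(s)$ against $\Slip_\gamma(\Td(s))$.
\item[(E)] \term{Energy balance:} If $s$ is not a jump point, then
\[
 \E(\psi(s),y(s),z(s))+\Diss(\Sigma;[0,s])=\E(0,y_0,z_0)-\int_0^s\dpr{\dot f(\psi),y}\,\dot\psi\dd s' .
\]
\end{enumerate}
\end{definition}

\subsection{Existence of solutions}

\begin{theorem}\label{thm:main}
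Assume (A1)--(A5). There are constants $C_*$ and $\gamma_0$, depending only on the data, such that for $\gamma=\infty$ and for every finite $\gamma\ge\gamma_0$ there is an energetic solution with length bound $\gamma$ on the whole interval $[0,T]$. It satisfies
\[
 L+\Var(\Sigma)+\sup_{s}\bigl(\|y(s)\|_{\mathrm W^{1,r}}+\|P(s)\|_\infty\bigr)\le C_*,\qquad\Var(\Sigma;I)\le C_*\Diss(\Sigma;I)
\]
for all intervals $I$, and $\M(\Td(s))\le C_*$ whenever $s$ is not a jump point. If $P_0\in\mathrm W^{1,q}$, $1<q<\infty$, then $P$ is Lipschitz with values in $\mathrm W^{1,q}$, and its $\mathrm W^{1,q}$-variation on $I$ is at most $C\Diss(\Sigma;I)$.
\end{theorem}

By Lemma~\ref{lem:equiv}, the solution with $\gamma=\infty$ is a slip trajectory on every interval free of jump points. If it has no jumps and the assumptions of~\cite{R25} also hold, then its constant extension to $[0,\infty)$ is a solution in the sense of \cite[Definition~4.7]{R25} with $T_*=T$. For finite $\gamma$ the solution is a slip trajectory on all of $[0,L]$.

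To state the limitations, call $(y,\Sigma,\psi)$ a \term{trajectory solution} if the following weak requirements are met. The path $\Sigma$ is integral, and $\psi$ is Lipschitz, nondecreasing and nonconstant, with $\psi(0)=0$. At every $s$ with $\dot\psi(s)>0$, the energy balance holds and $(y(s),z(s))$ is stable against integral slip paths. Every solution in the sense of \cite[Definition~4.7]{R25} restricts to a trajectory solution.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $r>3$, $\theta\in(\theta_r,1)$, $m=1$, and let $R_1$ be any potential as in (A3). There are data satisfying (A1), (A2), (A5), with $P_0$ smooth and $f(t)=tf_1$, $f_1\in\mathrm W^{\theta,2}(\Omega;\R^3)^*$, with the following property. No pair $(y,\Sigma_\gg z_0)$, with $\Sigma$ a slip path, is stable against integral slip paths at any time $t>0$.
\item[(ii)] There are data satisfying (A1)--(A5), with $r=4$, $\inf\kappa>0$, $f$ smooth, $P_0=\Id$ and $\Td_0=0$, for which no trajectory solution exists. For these data and any finite $\gamma\ge2\pi$, every energetic solution with length bound $\gamma$ violates the identity in (E) at some jump point.
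\end{enumerate}
\end{theorem}

Part (i) shows that $\theta_r$ in (A4)(b) cannot be increased, since $\mathrm W^{\theta',r+1}\subset\mathrm W^{\theta,2}$ for $\theta'>\theta$.

The data in (ii) satisfy all hypotheses of \cite[Theorem~4.11]{R25}, and so do those in (i) if $R_1$ does. The corresponding gaps in~\cite{R25} are the following. Step~2 of the proof of Proposition~5.2 there needs a lower bound on the energy, which fails in (i). The proofs of Proposition~6.6 and Lemma~6.8 there approximate every parameter by nodes of the time discretization, which is impossible inside a jump.

\subsection{Properties of the energy and dissipation}

\begin{lemma}\label{lem:max}
Every $y\in\Y$ satisfies $|y|\le\|g\|_\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector and $\varphi:=(v\cdot y-\|g\|_\infty)^+\in\mathrm W^{1,r}_0(\Omega)$. The field $(\cof\nabla y)^Tv$ lies in $\mathrm L^{r'}$ and is divergence-free by the Piola identity. Hence
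\[
 0=\int_\Omega\nabla\varphi\cdot(\cof\nabla y)^Tv\dd x=\int_{\{\varphi>0\}}\det\nabla y\dd x .
\]
Since $\det\nabla y>0$ almost everywhere, $\varphi=0$. Now let $v$ run through a countable dense set.
\end{proof}

\begin{lemma}\label{lem:coerc}
Let $\Sigma$ be a slip path starting from $z_0$, and let $s\in[0,L]$ and $y\in\Y$. Put $V:=\Var(\Sigma;[0,s])$, $D:=\Diss(\Sigma;[0,s])$, $P:=(P_0)_\Sigma(s)$ and $W:=\W_e(y,P)$. Then, for all $t\in[0,T]$,
\begin{gather}
 \int_0^V\kappa(\|P_0\|_\infty+C_\eta v)\dd v\le D,\label{eq:osgood}\\
 \|y\|_{\mathrm W^{1,r}}\le C\|P\|_\infty(1+W)^{1/r},\label{eq:ybound}\\
 |\dpr{f(t),y}|\le\tfrac12(W+D)+C,\qquad|\dpr{\dot f(t),y}|\le C(1+W+D),\label{eq:work}
\end{gather}
where $C$ depends only on the data. In particular, a bound on $D$ implies bounds on $V$ and $\|P\|_\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}(i), the plastic distortion is bounded by $\|P_0\|_\infty+C_\eta v$ when the variation has reached $v$. This and (A3) give~\eqref{eq:osgood}, whose left-hand side tends to infinity with $V$. The bound~\eqref{eq:ybound} follows from $|\nabla y|\le|\nabla yP^{-1}||P|$, (A2) and Lemma~\ref{lem:max}.

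In case (A4)(a), Lemma~\ref{lem:max} bounds both pairings in~\eqref{eq:work} by a constant. In case (b) we have $\|P\|_\infty\le C(1+D)$. We use the Gagliardo--Nirenberg inequality $\|y\|_{\mathrm W^{\theta,r/\theta}}\le C\|y\|_\infty^{1-\theta}\|y\|_{\mathrm W^{1,r}}^\theta$, valid for $r>1$ and $0<\theta<1$~\cite{BM18}. With $\theta=\theta_r$ it gives
\[
 \|y\|_{\mathrm W^{\theta_r,r+1}}\le C(1+D)^{r/(r+1)}(1+W)^{1/(r+1)}\le C(1+D+W).
\]
This proves the second bound in~\eqref{eq:work}. By reflexivity, bounded functions are dense in $\F$. Since $f([0,T])$ is compact, for each $\eps>0$ we can split $f(t)$ into a part of $\F$-norm at most $\eps$ and a part of $\mathrm L^1$-norm at most $C_\eps$, uniformly in $t$. The first bound follows by taking $\eps$ small and using Lemma~\ref{lem:max} again.
\end{proof}

Let $\mathcal K_M$ be the set of $y$ with $\|y\|_{\mathrm W^{1,r}}\le M$ and $\|y\|_\infty\le\|g\|_\infty$. In the weak $\mathrm W^{1,r}$-topology it is compact and metrizable. The pairing $\F\times\mathcal K_M\to\R$ is continuous and bounded by $C_M\|\cdot\|_\F$. This follows from dominated convergence for $\mathrm L^1$, from the compact embedding into $\mathrm C(\Ob)$ for measures, and from reflexivity in case (b).

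\begin{lemma}\label{lem:conv}
Let $t_j\to t$, and let $P_j\to P$ in $\mathrm C(\Ob;\SL)$.
\begin{enumerate}
\item[(i)] If $y_j\in\Y$ and $\W_e(y_j,P_j)$ is bounded, then the $y_j$ lie in some $\mathcal K_M$. If $y_j\rightharpoonup y$, then $y\in\Y$ and $\W_e(y,P)\le\liminf_j\W_e(y_j,P_j)$.
\item[(ii)] $\W_e(y,P_j)\to\W_e(y,P)$ for every $y\in\Y$.
\item[(iii)] The set $\mathrm{Min}(t,P)$ of minimizers of $\W_e(\cdot,P)-\dpr{f(t),\cdot}$ in $\Y$ is nonempty. If $y_j\in\mathrm{Min}(t_j,P_j)$, then $(y_j)$ is bounded and its weak limit points lie in $\mathrm{Min}(t,P)$.
\item[(iv)] Let $\Sigma_j\to\Sigma$, with starting distortions $P_j$ and $P$. Then $\Diss(\Sigma;[0,s])\le\liminf_j\Diss(\Sigma_j;[0,s])$ for all $s$. If also $\Var(\Sigma_j)\to\Var(\Sigma)$, then $\Diss(\Sigma_j)\to\Diss(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minors of $\nabla y_jP_j^{-1}$ are $\nabla y_jP_j^{-1}$, $(\cof\nabla y_j)P_j^T$ and $\det\nabla y_j$. In (i) they converge weakly by (A2) and (F6), and polyconvexity gives the claim. Part (ii) is dominated convergence, with the majorant supplied by (A2). For bounded $P$, \eqref{eq:ybound} shows that the load term grows sublinearly in $\W_e$. So (iii) follows from (i) and (ii). For (iv), combine Lemma~\ref{lem:flow}(ii), the uniform continuity of $R_i$ on compact sets, and (F4).
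\end{proof}

\begin{lemma}\label{lem:relax}
A pair that is stable against integral slip paths is stable against all slip paths.
\end{lemma}

\begin{proof}
Given $\hat\Sigma$, take the paths from Proposition~\ref{prop:dense}. Append to them the paths from Proposition~\ref{prop:connect}, so that they end at the same dislocation system as $\hat\Sigma$. By Lemmas~\ref{lem:flow} and~\ref{lem:conv}(iv), their final plastic distortions and their dissipations converge to those of $\hat\Sigma$. Now pass to the limit in~\eqref{eq:stab} by Lemma~\ref{lem:conv}(ii).
\end{proof}

\section{Time-incremental approximation scheme}\label{sc:scheme}

Fix $\gamma\in[\M(\Td_0),\infty]$ and $N\in\mathbb N$, and put $t_k:=kT/N$. Starting from $(y_0,z_0)$, we choose for $k=1,\dots,N$ a minimizer $(y_k,\Sigma_k)$ of
\begin{equation}\tag{IP}\label{eq:IP}
 (\hat y,\hat\Sigma)\mapsto\E(t_k,\hat y,\hat\Sigma_\gg z_{k-1})+\Diss(\hat\Sigma)\qquad\text{over }\Y\times\Slip_\gamma(\Td_{k-1}),
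\end{equation}
and we set $z_k=(P_k,\Td_k):=(\Sigma_k)_\gg z_{k-1}$. Write $e_k:=\E(t_k,y_k,z_k)$ and $D_k:=\sum_{j\le k}\Diss(\Sigma_j)$.

\begin{proposition}\label{prop:IP}
The problems~\eqref{eq:IP} have solutions. For $k=0,\dots,N$, the pair $(y_k,z_k)$ is stable at time $t_k$ against $\Slip_\gamma(\Td_k)$, and
\begin{gather}
 e_k+D_k\le e_0-\sum_{j=1}^k\int_{t_{j-1}}^{t_j}\dpr{\dot f(t),y_{j-1}}\dd t,\label{eq:discE}\\
 \W_e(y_k,P_k)+\|y_k\|_{\mathrm W^{1,r}}+\M(\Td_k)+\sum_{j\le k}\Var(\Sigma_j)\le C_1,\label{eq:apriori}
\end{gather}
with $C_1$ independent of $k$, $N$ and $\gamma$.
\end{proposition}

\begin{proof}
Suppose that $k-1$ steps have been carried out. The zero path is admissible in the next one. Let $(\hat y,\hat\Sigma)$ be a competitor, with final state $\hat z=(\hat P,\hat\Td)$, and put $\hat D:=D_{k-1}+\Diss(\hat\Sigma)$. Apply Lemma~\ref{lem:coerc} to the concatenation of $\Sigma_1,\dots,\Sigma_{k-1},\hat\Sigma$. This gives a constant $C_0$, depending only on the data, with
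\begin{equation}\label{eq:lower}
 \E(t_k,\hat y,\hat z)+\hat D+C_0\ge1+\tfrac12\bigl(\W_e(\hat y,\hat P)+\hat D\bigr)+\zeta\M(\hat\Td).
\end{equation}
Along a minimizing sequence, the elastic energy, the final dislocation length and the dissipation are therefore bounded. By~\eqref{eq:osgood}, so is the variation. After the reparametrization~\eqref{eq:arc} and constant extension to a common interval, a subsequence of the paths converges in $\Slip_\gamma(\Td_{k-1})$. Lemmas~\ref{lem:flow}(ii) and~\ref{lem:conv}, with the lower semicontinuity of mass, then yield a minimizer.

For $k\ge1$, stability follows by testing~\eqref{eq:IP} with $\Sigma_k$ followed by a competitor. For $k=0$ it follows from (A5) and Lemma~\ref{lem:relax}. Testing with $y_{k-1}$ and the zero path gives
\[
 e_k+D_k\le e_{k-1}+D_{k-1}-\int_{t_{k-1}}^{t_k}\dpr{\dot f(t),y_{k-1}}\dd t,
\]
which sums to~\eqref{eq:discE}. Put $\alpha_k:=e_k+D_k+C_0$. By~\eqref{eq:work} and~\eqref{eq:lower}, the integrand is bounded by $C\alpha_{k-1}$. Thus $\alpha_k\le(1+CT/N)\alpha_{k-1}$, and so $\alpha_k\le\alpha_0\mathrm e^{CT}$. Now~\eqref{eq:apriori} follows from~\eqref{eq:lower}, \eqref{eq:osgood} and~\eqref{eq:ybound}.
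\end{proof}

\section{Proof of the existence theorem}\label{sc:proof}

Set $\gamma_0:=C_\Omega\max\{C_1,\M(\Td_0)\}$ and fix $\gamma\in[\gamma_0,\infty]$. We now mark the discrete solutions with a superscript $N$.

\subsection{Rescaling of time}

Define the \term{nodes}
\[
 s^N_k:=t^N_k+\sum_{j\le k}\Var(\Sigma^N_j),\qquad L^N:=s^N_N\in[T,T+C_1].
\]
Reparametrize each $\Sigma^N_k$ by~\eqref{eq:arc} with $\tau=T/N$, and concatenate. We obtain a $1$-Lipschitz path $\Sigma^N\in\Slip_\gamma(\Td_0)$ on $[0,L^N]$ that passes through $z^N_k$ at $s^N_k$. Let $\psi^N$ be piecewise affine with $\psi^N(s^N_k)=t^N_k$. It is also $1$-Lipschitz. Extend both maps constantly to $[0,T+C_1]$.

Along a subsequence, $L^N\to L$, $\psi^N\to\psi$ uniformly, and $\Sigma^N\to\Sigma$. Restricted to $[0,L]$, the limits are a rescaling function and a path in $\Slip_\gamma(\Td_0)$. Define $z=(P,\Td)$ by (P). By Lemma~\ref{lem:flow}, $(P_0)_{\Sigma^N}\to P$ uniformly.

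If $s$ is not a jump point, then there are nodes $s^N_{k(N)}\to s$. This is clear for $s=0$ and $s=L$. Otherwise, if a neighborhood of $s$ contained no node for infinitely many $N$, then $\psi^N$ would vary by at most $T/N$ on it, and $\psi$ would be constant there. For these nodes,
\begin{equation}\label{eq:nodes}
 t^N_{k(N)}\to\psi(s),\qquad P^N_{k(N)}\to P(s),\qquad\Sigma^N(s^N_{k(N)})\wsto\Sigma(s),\qquad\Td^N_{k(N)}\wsto\Td(s).
\end{equation}
By~\eqref{eq:apriori} and (F1), $\Sigma(s)$ is integral and $\M(\Td(s))\le C_1$.

\subsection{The deformation}

Comparison with $y_0$ shows that all the sets $\mathrm{Min}(\psi(s),P(s))$ lie in one $\mathcal K_M$, with $M$ depending only on the data. By Lemma~\ref{lem:conv}(iii), they form a multifunction of $s$ with nonempty values and closed graph. The measurable maximum theorem \cite[Theorems~18.19, 18.20]{AB06} gives a Borel selection $y(s)$ that minimizes the continuous function $\dpr{\dot f(\psi(s)),\cdot}$ over $\mathrm{Min}(\psi(s),P(s))$. We redefine $y(0):=y_0$, which lies in $\mathrm{Min}(0,P_0)$ by (A5).

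Let $\sigma(t):=\min\psi^{-1}(t)$, which is never a jump point, and put $Y(t):=y(\sigma(t))$. The integral in (E) equals $\int_0^{\psi(s)}\dpr{\dot f,Y}\dd t$.

Let $Y^N(t):=y^N_{k-1}$ for $t\in[t^N_{k-1},t^N_k)$. For all but countably many $t$, the set $\psi^{-1}(t)$ is a single point, and then the corresponding nodes $s^N_{k-1}$ converge to $\sigma(t)$. Since $y^N_{k-1}\in\mathrm{Min}(t^N_{k-1},P^N_{k-1})$, all weak limit points of $Y^N(t)$ lie in $\mathrm{Min}(t,P(\sigma(t)))$. By the choice of $y$,
\begin{equation}\label{eq:power}
 \liminf_{N\to\infty}\dpr{\dot f(t),Y^N(t)}\ge\dpr{\dot f(t),Y(t)}\qquad\text{for almost every }t.
\end{equation}

\subsection{Stability}

Let $s$ not be a jump point, and take nodes as in~\eqref{eq:nodes}. Lemma~\ref{lem:conv}(i) and the minimality of $y(s)$ give
\begin{equation}\label{eq:liminf}
 \E(\psi(s),y(s),z(s))\le\liminf_{N\to\infty}e^N_{k(N)}.
\end{equation}
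Let $\hat y\in\Y$ and $\hat\Sigma\in\Slip_\gamma(\Td(s))$. Along a further subsequence, Proposition~\ref{prop:connect} provides paths in $\Slip_{\gamma_0}(\Td^N_{k(N)})$ that end at $\Td(s)$ and have vanishing variation. Their dissipation tends to zero, and their final plastic distortions tend to $P(s)$.

Test the stability of $(y^N_{k(N)},z^N_{k(N)})$ with $\hat y$ and with such a path followed by $\hat\Sigma$. The final dislocation system is that of $\hat\Sigma_\gg z(s)$. By Lemmas~\ref{lem:flow}(ii) and~\ref{lem:conv}(ii),(iv), the right-hand side of the resulting inequality converges to $\E(\psi(s),\hat y,\hat\Sigma_\gg z(s))+\Diss(\hat\Sigma)$. Together with~\eqref{eq:liminf} this proves (S).

\subsection{Energy balance}

Write $\Lambda(s)$ for the left-hand side of (E), and let $s$ not be a jump point. The functions $\Diss(\Sigma^N;[0,\cdot\,])$ are uniformly Lipschitz. So we may pass to the limit in~\eqref{eq:discE} at $k=k(N)$, using~\eqref{eq:liminf}, Lemma~\ref{lem:conv}(iv), \eqref{eq:power} and Fatou's lemma. With $t:=\psi(s)$ this gives
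\[
 \Lambda(s)\le\Lambda(0)-\int_0^t\dpr{\dot f,Y}\dd t' .
\]

For the opposite inequality, let $s'<s''$ not be jump points. The restriction of $\Sigma-\Sigma(s')$ to $[s',s'']$ belongs to $\Slip_\gamma(\Td(s'))$. Testing (S) at $s'$ with this path and $y(s'')$ yields
\[
 \Lambda(s'')\ge\Lambda(s')-\dpr{f(\psi(s''))-f(\psi(s')),y(s'')}.
\]
If $t=0$, take $s'=0$ and $s''=s$. Otherwise let $0<\tau<h<t$, and sum this inequality over the partition of $[0,s]$ by the points $\sigma(\tau+jh)$ with $j\ge0$ and $\tau+jh\le t$. The first and last increments of $f$ are $O(h)$. Averaging over $\tau\in(0,h)$, we find
\[
 \Lambda(s)\ge\Lambda(0)-\int_h^t\Bigl\langle\frac{f(t')-f(t'-h)}h,Y(t')\Bigr\rangle\dd t'-O(h).
\]
Letting $h\to0$ proves (E).

The bounds in Theorem~\ref{thm:main} follow from~\eqref{eq:apriori} and Lemma~\ref{lem:flow}, because $\kappa(|P|)$ is bounded below along the solution. The proof is complete.\qed

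\section{Counterexamples}\label{sc:counter}

In both examples $m=1$, $b_1=\mathrm e_1$, $g(x)=x$, and
\[
 W_e(E):=|E|^r+\det E+(\det E)^{-1}\qquad(\det E>0).
\]
With a single Burgers vector, $P_\Sigma^{-1}\mathrm e_1$ is constant along~\eqref{eq:flow}. Therefore
\begin{equation}\label{eq:single}
 P_\Sigma(s)=P+\mathrm e_1\otimes\proj_{\langle P^{-1}\mathrm e_1\rangle^\perp}[\eta*\Sigma(s)].
\end{equation}

\subsection{Rough loads: proof of Theorem~\ref{thm:sharp}(i)}

The idea is that plastic slip can absorb a strong twist at linear cost. Composing the twist with an elastic oscillation multiplies the two frequencies.

\step{Step 1: Plastic twists.}
In cylindrical coordinates $(\rho,\vartheta,x_3)$ let $\Omega:=\{(\rho-2)^2+x_3^2<1\}$, and take $\zeta=1$. Let $P_*$ have the rows $\nabla\vartheta$, $\nabla x_3$, $\nabla(\rho^2/2)$. Then $\det P_*=1$ and $P_*^{-1}\mathrm e_1=\rho\,\mathrm e_\vartheta$. Put $z_*:=(P_*,0)$.

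Choose a nonzero axisymmetric $\eta_0\in\mathrm C^\infty_c(\Omega;[0,\infty))$ and a ball $U=B(x_0,\eps)$ such that $\overline B(x_0,2\eps)\subset\Omega\setminus\supp\eta_0$ and $\supp\eta_0+\overline B(0,\eps)\subset\Omega$. Set $\eta:=\eta_0(\cdot+x_0)$. Then $\eta=0$ on $\overline U-\overline U$, and
\[
 w:=\eta*\mathbf 1_U=\eta_0*\mathbf 1_{B(0,\eps)}
\]
is axisymmetric, nonzero and compactly supported in $\Omega$.

Let $\Sigma_N$ be the integral path that sweeps the sphere $\partial U$ $N$ times by circles and ends at $N\nabla\mathbf 1_U$. By~\eqref{eq:single}, the plastic distortion on $\partial U$ never changes. So $\Diss(\Sigma_N)\le CN$, whatever $R_1$ is. The final state is $z_N=(P_N,0)$, where
\[
 P_N=P_*+N\mathrm e_1\otimes\nabla w=(P_*\circ\Phi_N)\nabla\Phi_N,\qquad\Phi_N(\rho,\vartheta,x_3):=(\rho,\vartheta+Nw,x_3).
\]
The map $\Phi_N$ preserves volume and is the identity near $\partial\Omega$. Hence $\W_e(u\circ\Phi_N,P_N)=\W_e(u,P_*)$ for $u\in\Y$.

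\step{Step 2: Oscillating deformations.}
Take a ball $B\Subset\Omega$, with center $\bar x$, on which $|\nabla w|\ge c>0$. Let $\chi\in\mathrm C^\infty_c(B)$ be nonzero and radial about $\bar x$. Let $Q(\alpha)$ be the rotation by the angle $\alpha$ about $\mathrm e_3$, and define
\[
 u_K(x):=\bar x+Q(K\chi(x))(x-\bar x),\qquad K:=N^{1/r},\qquad y_N:=u_K\circ\Phi_N .
\]
Then $\det\nabla u_K=1$, $|\nabla u_K|\le CK$ and $|\nabla^2u_K|\le CK^2$. Also $\|\partial_\vartheta u_K\|_{\mathrm L^2(B)}\ge cK$ for large $K$. Thus $\W_e(y_N,P_N)\le CN$ and
\[
 \nabla y_N=N(\partial_\vartheta u_K\circ\Phi_N)\otimes\nabla w+O(K).
\]
For large $N$ it follows that $\|y_N\|_{\mathrm W^{1,2}}\ge cNK$, while $\|y_N\|_{\mathrm W^{2,2}}\le C(NK)^2$. The interpolation inequality $\|y\|_{\mathrm W^{1,2}}^{2-\theta}\le C\|y\|_{\mathrm W^{\theta,2}}\|y\|_{\mathrm W^{2,2}}^{1-\theta}$ gives
\[
 \|y_N\|_{\mathrm W^{\theta,2}}\ge c(NK)^\theta=cN^{\theta/\theta_r}.
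\]
Since $\theta>\theta_r$, the uniform boundedness principle provides $f_1\in(\mathrm W^{\theta,2})^*$ with $\limsup_N\dpr{f_1,y_N}/N=+\infty$. With $f(t):=tf_1$ we obtain
\begin{equation}\label{eq:unbounded}
 \inf_N\bigl(\E(t,y_N,z_N)+\Diss(\Sigma_N)\bigr)=-\infty\qquad\text{for all }t>0.
\end{equation}

\step{Step 3: Initial data.}
Carry out one step of~\eqref{eq:IP} from $z_*$, with zero load and $\gamma=\infty$. The proof of Proposition~\ref{prop:IP} shows that a minimizer exists and that the resulting pair $(y_0,z_0)$ is stable; neither fact uses stability of the starting state. So (A5) holds, and $P_0$ is smooth by~\eqref{eq:single}.

From any state $\Sigma_\gg z_0$ we can return to $z_*$ at finite cost by reversing paths, and then follow $\Sigma_N$. By~\eqref{eq:unbounded}, no such state is stable against all slip paths at a time $t>0$. The proof of Lemma~\ref{lem:relax} keeps $\hat y$ fixed, so it applies to this load too and gives the same conclusion for integral paths.\qed

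\medskip
The off-center profile was used only to handle arbitrary potentials. If $R_1(P,n)\le C|n|$, the argument also works with a radial profile of small support and a solid torus $U$.

\subsection{Jumps: proof of Theorem~\ref{thm:sharp}(ii)}

Here a dislocation loop has to be nucleated by a jump. The best final loop is a circle, but the cheapest way to produce its vector area follows a curved route, which only diffuse slip can realize.

\step{Step 1: The data.}
Let $\Omega:=B(0,1)$, $r:=4$ and $z_0:=(\Id,0)$. With constants $\lambda,H>0$ to be chosen, let $\eta=H$ on $\overline B(0,2)$, and set
\[
 \zeta:=\lambda\sqrt H,\qquad R_1(P,n):=\lambda H\bigl(2+\sin(P_{12}+P_{12}P_{13})\bigr)|n|.
\]
By~\eqref{eq:single}, a path starting from $z_0$ produces the constant distortion
\[
 P_{a(s)}:=\Id+\mathrm e_1\otimes a(s),\qquad a(s):=H\proj_{\mathrm e_1^\perp}[\Sigma(s)(\Ob)].
\]
Let $h(a):=2+\sin(a_2+a_2a_3)$. Let $d(a)\in[|a|,3|a|]$ be the distance from $0$ to $a$ in the plane $\mathrm e_1^\perp$ with length element $h\,|\mathrm da|$. Writing $V(s):=\Var(\Sigma;[0,s])$, we have $|\dot a|\le H\dot V$. Hence
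\begin{equation}\label{eq:two}
 \Diss(\Sigma;[0,s])=\lambda H\int_0^sh(a)\dot V\dd s'\ge\lambda d(a(s)),\qquad\zeta\M(\partial\Sigma(s))\ge2\lambda\sqrt{\pi|a(s)|}.
\end{equation}
The second inequality holds when $\Sigma(s)$ is integral, by~\eqref{eq:iso}.

For $t\in[0,1]$ let $u_t$ rotate each point $x$ about a fixed axis through the origin by the angle $t\varphi(x)$, where $\varphi\in\mathrm C^\infty_c(\Omega)$ is symmetric about that axis. Then $\det\nabla u_t=1$ and $u_0(x)=x$. If $\varphi$ oscillates rapidly along the axis, the symmetric matrix
\[
 G:=\int_\Omega|\nabla u_1|^2\,\nabla u_1^T\nabla u_1\dd x
\]
is not a multiple of the identity. After rotating the construction, we may assume that $\mathrm e_1$ is not an eigenvector of $G$. Define
\[
 f(t):=-4\operatorname{div}(|\nabla u_t|^2\nabla u_t),\qquad\I(t,a):=\min_{y\in\Y}\bigl(\W_e(y,P_a)-\dpr{f(t),y}\bigr).
\]

We have $|A|^4\ge|B|^4+4|B|^2B:(A-B)+2|B|^2|A-B|^2$ for matrices $A,B$, and $\xi+1/\xi\ge2$ for $\xi>0$. Also $|\nabla u_t|^2\ge3$. It follows that $u_t$ attains $\I(t,0)$, that $\frac{\mathrm d}{\mathrm dt}\I(t,0)=-\dpr{\dot f(t),u_t}$, and that
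\[
 \W_e(y,\Id)-\dpr{f(t),y}\ge\I(t,0)+6\|\nabla y-\nabla u_t\|_{\mathrm L^2}^2,\qquad y\in\Y.
\]
For bounded $a$ the minimizers are bounded in $\mathrm W^{1,4}$, and $\nabla yP_a^{-1}=\nabla y-\partial_1y\otimes a$. So $\I$ is continuous, and for $|a|\le1$,
\begin{equation}\label{eq:small}
 |\I(t,a)-\I(t,0)|\le C|a|,\qquad\|y-u_t\|_{\mathrm L^2}\le C\sqrt{|a|}\quad\text{for }y\in\mathrm{Min}(t,P_a).
\end{equation}

\step{Step 2: Loss of stability.}
Put
\[
 \J(t,a):=\I(t,a)-\I(t,0)+\lambda d(a)+2\lambda\sqrt{\pi|a|}.
\]
Since $f(0)=0$ and $|P_a^{-1}|^2=3+|a|^2$, Jensen's inequality gives $\J(0,\cdot)\ge0$. The gradient of $a\mapsto\W_e(u_1,P_a)$ at $0$ is $-4\proj_{\mathrm e_1^\perp}[G\mathrm e_1]\ne0$. So we can choose $a^1$, and then $\lambda$, such that
\begin{equation}\label{eq:a1}
 \I(1,a^1)-\I(1,0)+3\lambda|a^1|+2\lambda\sqrt{\pi|a^1|}<0 .
\end{equation}
By Lemma~\ref{lem:max}, $\I(t,a)-\I(t,0)\ge-C_2$ for all $t,a$, with $C_2$ independent of $\lambda$ and $H$. Fix $H>C_2/(\pi\lambda)$. Then $\J(t,a)\le0$ implies $|a|<\pi H$.

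For $0<|a|<\pi H$, the centered disc $D_a$ with vector area $a/H$ lies in $\Omega$. If $c$ is a minimizing geodesic from $0$ to $a$, the slip path
\[
 \Sigma(s):=\frac{c(s)}{|a|}\,\mathcal H^2|_{D_a}
\]
gives equality in both parts of~\eqref{eq:two} at its final parameter. By Lemma~\ref{lem:relax}, $(u_t,z_0)$ is therefore stable against integral paths at time $t$ if and only if $\J(t,\cdot)\ge0$.

The set of such $t$ is closed, and it contains $0$ but not $1$. Let $t_*$ be its maximum. We pose the problem on $[t_*,1]$, with initial datum $(u_{t_*},z_0)$; a shift of time turns this interval into $[0,T]$. Assumptions (A1)--(A5) hold, and $z_0$ is unstable at every later time.

\step{Step 3: The nucleation barrier.}
Let $\Sigma$ be integral and $\psi(0)=t_*$. Suppose that on the set $Z:=\{\dot\psi>0\}$ the energy balance holds and $y(s)\in\mathrm{Min}(\psi(s),P(s))$. Subtracting the evolution of $\I(\psi(s),0)$, the balance becomes
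\begin{multline}\label{eq:rel}
 \E(\psi(s),y(s),z(s))-\I(\psi(s),0)+\Diss(\Sigma;[0,s])\\
 =-\int_0^s\dpr{\dot f(\psi),y-u_\psi}\,\dot\psi\dd s'=:\Delta(s).
\end{multline}
By~\eqref{eq:two}, the left-hand side is at least $\J(\psi(s),a(s))$ for every $s$. By~\eqref{eq:small} there is $\delta\in(0,1)$ such that $\J(t,a)\ge\lambda\sqrt{|a|}$ for $|a|\le\delta$.

Let $s_1$ be the first parameter with $|a(s_1)|=\delta$, or $s_1:=\infty$ if there is none. For $s\in Z$ with $s<s_1$,
\[
 \lambda\sqrt{|a(s)|}\le\Delta(s)\le C\int_0^s\sqrt{|a|}\,\dot\psi\dd s' .
\]
By Gronwall's lemma the last integral vanishes. Thus $\Delta=0$ up to $s_1$. Returning to~\eqref{eq:rel}, we find $a(s)=0$ and $\Diss(\Sigma;[0,s])=0$ for these $s$, so
\begin{equation}\label{eq:frozen}
 z(s)=z_0\qquad\text{for all }s\in Z\text{ with }s<s_1 .
\end{equation}

Consider now an energetic solution with finite length bound $\gamma\ge2\pi$. By~\eqref{eq:a1}, near $t=1$ the state $z_0$ is unstable against the path that grows the disc $D_{a^1}$ by dilation. This path lies in $\Slip_\gamma(0)$, so~\eqref{eq:frozen} forces $s_1<\infty$. At $s_1$, the left-hand side of~\eqref{eq:rel} is at least $\lambda\sqrt\delta$, whereas $\Delta(s_1)=0$. The balance fails there, which proves the last assertion of (ii).

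\step{Step 4: A trajectory solution starts with an optimal jump.}
Suppose that $(y,\Sigma,\psi)$ is a trajectory solution. As $z_0$ is unstable after $t_*$, \eqref{eq:frozen} shows that $\psi=t_*$ up to $s_1$. Since $\psi$ is nonconstant, $s_1\le s_2:=\max\psi^{-1}(t_*)<L$.

There are points of $Z$ decreasing to $s_2$, and $\Delta$ tends to zero along them. With $a_*:=a(s_2)$, lower semicontinuity in~\eqref{eq:rel} gives
\[
 \I(t_*,a_*)-\I(t_*,0)+\zeta\M(\partial\Sigma(s_2))+\Diss(\Sigma;[0,s_2])\le0 .
\]
The dissipation is at least $\lambda\delta$, so $a_*\ne0$. Since $\J(t_*,a_*)\ge0$, both inequalities in~\eqref{eq:two} are equalities at $s_2$. Hence $a|_{[0,s_2]}$ traces a minimizing geodesic, and $|\dot a|=H\dot V$ on $[0,s_2]$. The latter means that
\begin{equation}\label{eq:polar}
 \dot\Sigma=\frac{\dot a(s)}{|\dot a(s)|}\,|\dot\Sigma|\qquad\text{on }[0,s_2]\times\Ob .
\end{equation}
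In particular $\Sigma(s_2)$ has no $\mathrm e_1$-component, and its vector area is $a_*/H$. By the equality case of~\eqref{eq:iso}, $\partial\Sigma(s_2)$ bounds an oriented flat disc $D$ with normal $a_*/|a_*|$. The closed current $\Sigma(s_2)-D$ is the gradient of a compactly supported function of bounded variation. Its $\mathrm e_1$-component is zero, so the function vanishes. Thus $\Sigma(s_2)=D$.

\step{Step 5: No integral path performs this jump.}
Let $v$ be a unit vector orthogonal to $\mathrm e_1$ and $a_*$. Every $\Sigma(s)$ is rectifiable, so on $D$ its normal is $\pm a_*/|a_*|$ almost everywhere. Hence $v\cdot\dot\Sigma=0$ on $[0,s_2]\times D$. On the other hand, $\dot\Sigma$ does not vanish on this set, because $\Sigma(s_2)=D$. By~\eqref{eq:polar}, $v\cdot\dot a=0$ on a part of the geodesic of positive length.

The metric is real-analytic, so the geodesic is analytic in its arc length. Therefore $v\cdot a\equiv0$, and the geodesic is a straight segment $\tau\mapsto\tau n$ with $n=(0,n_2,n_3)\ne0$. Such a segment is a geodesic only if $\nabla h$ is parallel to $n$ along it. Near the origin, $\nabla h(a)$ is a nonzero multiple of $(0,1+a_3,a_2)$. So
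\[
 n_3+\tau(n_3^2-n_2^2)=0\qquad\text{for all small }\tau>0,
\]
which forces $n=0$. This contradiction completes the proof.\qed

\end{document}
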